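\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Index}{Index}

\title{The wave operator and Levinson's theorem\\ without resolvent expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexander and Rennie which expresses the Schr\"odinger wave operator on $\R^n$, $n\geq2$, in terms of the scattering operator and the generator of dilations, up to a compact remainder. The proof uses no low energy expansion of the resolvent and needs only decay of order $\rho>\frac n2+2$. Levinson's theorem as an index pairing follows.
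\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Lev} recovers the number $N$ of bound states of $H=-\Delta+V$ from scattering data. Kellendonk and Richard \cite{KR06,KR12} observed that it is an index theorem for the wave operator $W_-$. Alexander and Rennie \cite{AR} wrote it as a pairing
\[
\langle[S],[D_+]\rangle=N
\]
of the scattering operator $S$ with the generator $D_+$ of dilations on the half-line, valid when $S(0)=\Id$. The analytic content of their result is the formula
\begin{equation}\label{eq:form}
W_-=\Id+\vp(D_n)(S-\Id)+K,\qquad \vp(x)=\tfrac12\big(1+\tanh(\pi x)-i\cosh(\pi x)^{-1}\big),
\end{equation}
where $D_n$ generates the dilations of $\R^n$ and $K$ is compact.

In dimension 3, formula \eqref{eq:form} was obtained in \cite{KR12} under an implicit assumption, which Richard and Tiedra de Aldecoa removed in \cite{RT3}. Dimension 2 was studied in \cite{RT2,RTZ}. The general statement \cite[Theorem 3.1]{AR} combines these results with a proof for $n\geq4$. It assumes $|V(x)|\leq C(1+|x|)^{-\rho}$ with $\rho>11$, $\rho>5$, $\rho>12$ and $\rho>\frac{3n+4}2$ for $n=2$, $n=3$, $n=4$ and $n\geq5$ respectively. It excludes $p$-resonances for $n=2$ and resonances for $n=4$, where the formula acquires a further term \cite{ANRR,AR4}.

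The proofs in \cite{AR,RT2,RT3,RTZ} bound the generalised eigenfunctions $\Psi(k)$ of $H$ at each small momentum $k$. For this they rely on the resolvent expansions of \cite{Jen80,Jen84,JK,JN}, which change with the dimension and with the type of singularity at zero energy. Our observation is that a bound in the mean is enough. The remainder $K$ is an integral over $k$ of operators $L(k)V\Psi(k)$, where $L(k)$ is a difference quotient not depending on $V$. For $n=3$ and $n\geq5$, the inequalities of Hardy and Rellich bound $L(k)$ uniformly. It then suffices to know that
\[
\int_0^1\norm{\Psi(k)}^2\dd k<\infty .
\]
This integral is controlled by a spectral projection of $H$, so it is finite whatever happens at zero energy. For $n=2$ and $n=4$ the singular part of $L(k)$ involves only the lowest moments, and two short lemmas control them. We obtain \eqref{eq:form} for $\rho>\frac n2+2$, with the same exclusions as in \cite{AR}. This is less decay than \cite{AR} requires in every dimension.

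The splitting that produces $L(k)$ is a momentum space version of the one in \cite{KR12}, where the outgoing spherical wave is subtracted from the generalised eigenfunctions. Inoue \cite{Ino} uses a related splitting on the half-line, and square integrable kernels give compactness of remainder terms in \cite{ANRR,Ino}. The identification of $\vp$ goes back to \cite{KR12,RT3}. The new ingredients are the estimate of $L(k)$ and the use of spectral projections in place of threshold asymptotics.

Section \ref{sec:prelim} fixes notation and states the textbook scattering theory that we use, all of which concerns positive energies. Section \ref{sec:wave} proves \eqref{eq:form}, and Section \ref{sec:pairing} deduces the pairing.

\section{Preliminaries on scattering theory}\label{sec:prelim}

\subsection{Assumptions and notation}

Let $n\geq2$, $\HH=L^2(\R^n)$, $H_0=-\Delta$ and $H=H_0+V$, where $V$ is real and
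\begin{equation}\label{eq:decay}
|V(x)|\leq C\langle x\rangle^{-\rho}\quad\text{a.e.},\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
\end{equation}
We write $E$ for the spectral measure of $H$ and $R_0(z)=(H_0-z)^{-1}$. The weighted space $\HH_t$ has norm $\norm h_t=\norm{\langle x\rangle^th}$. Inner products are linear in the second variable, and adjoints refer to the duality of $\HH_t$ with $\HH_{-t}$.

Let $\hat h$ be the unitary Fourier transform of $h$, and let $\PP=L^2(\mathbb S^{n-1})$. We diagonalise $H_0$ using the momentum $k>0$ rather than the energy $k^2$. Set
\[
[\Gamma(k)h](\omega)=k^{\frac{n-1}2}\hat h(k\omega),\qquad [Fh](k)=\Gamma(k)h .
\]
Then $F:\HH\to L^2(\R^+,\PP)$ is unitary and $FH_0F^*$ is multiplication by $k^2$. The dilations are $[\e^{itD_n}h](x)=\e^{nt/2}h(\e^tx)$, and they satisfy
\begin{equation}\label{eq:dil}
[F\e^{itD_n}F^*f](k)=\e^{-t/2}f(\e^{-t}k).
\end{equation}

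\subsection{The stationary theory}

The wave operators are the strong limits $W_\pm=\lim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}$, and $S=W_+^*W_-$. The following is the standard theory of short range potentials; see \cite{Agm,Kato} and \cite[Chapters 1, 6 and 7]{Yaf}.

\begin{thm}\label{thm:standard}
Let $\rho>1$, $t>\frac12$ and $\frac12<s<\rho-\frac12$.
\begin{enumerate}
\item The operator $\Gamma(k):\HH_t\to\PP$ is compact, norm continuous in $k>0$ and uniformly bounded for $k\geq1$.
\item The function $R_0(z)\in\B(\HH_t,\HH_{-t})$ extends continuously from the upper half plane to $(0,\infty)$, and $\norm{R_0(k^2+i0)}=O(k^{-1})$ as $k\to\infty$.
\item The $W_\pm$ are isometries with $HW_\pm=W_\pm H_0$. Their common range is $E((0,\infty))\HH$, and its orthogonal complement is the closed span of the eigenfunctions of $H$.
\item For $k>0$ the operator $\Id+R_0(k^2+i0)V$ is invertible on $\HH_{-s}$. Put
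\[
\Psi(k)=\big(\Id+R_0(k^2+i0)V\big)^{-1}\Gamma(k)^*:\PP\to\HH_{-s}.
\]
Then $[FW_-^*h](k)=\Psi(k)^*h$ for $h\in\HH_s$, and $FSF^*$ is multiplication by
\begin{equation}\label{eq:S}
S(k)=\Id-\pi ik^{-1}\Gamma(k)V\Psi(k).
\end{equation}
\end{enumerate}
\end{thm}

By parts 1 and 2, $\Psi(k)$ is compact, continuous in $k$, and uniformly bounded for $k\geq1$. Parts 3 and 4 give
\begin{equation}\label{eq:mass}
\int_0^r\norm{\Psi(k)^*h}^2\dd k=\norm{E((0,r^2])h}^2,\qquad h\in\HH_s,\ r>0.
\end{equation}
For $f\in C_c(\R^+,\PP)$, duality gives $W_-F^*f=\int_0^\infty\Psi(k)f(k)\dd k$. Since $\Psi(k)=\Gamma(k)^*-R_0(k^2+i0)V\Psi(k)$, we have in $\HH_{-s}$
\begin{equation}\label{eq:LS}
(\Id-W_-)F^*f=\int_0^\infty R_0(k^2+i0)V\Psi(k)f(k)\dd k .
\end{equation}

\subsection{Resonances in dimensions 2 and 4}

We use the usual notions, as in \cite{AR,Jen84,JN}.

\begin{defn}\label{defn:res}
\begin{enumerate}
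\item For $n=2$, a \emph{$p$-resonance} is a distributional solution $\psi\notin L^2$ of $H\psi=0$ which lies in $L^q\cap L^\infty$ for some $q>2$.
\item For $n=4$, a \emph{resonance} is a solution $\psi\notin L^2$ of $\psi+(-\Delta)^{-1}V\psi=0$ with $\nabla\psi\in L^2$ and $\psi\in\HH_{-t}$ for all $t>0$.
\end{enumerate}
\end{defn}

No other zero energy behaviour needs to be classified. We allow zero eigenvalues in all dimensions, $s$-resonances in dimension 2 and resonances in dimension 3.

\section{The form of the wave operator}\label{sec:wave}

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $V$ satisfy \eqref{eq:decay} with $\rho>\frac n2+2$. Assume that $H$ has no $p$-resonance if $n=2$, and no resonance if $n=4$. Then
\[
K:=W_--\Id-\vp(D_n)(S-\Id)
\]
is a compact operator on $\HH$.
\end{thm}

Throughout this section we fix $s>\frac n2$ and $\sigma>2$ with $s+\sigma=\rho$. Thus $V:\HH_{-s}\to\HH_\sigma$ is bounded, and $L^\infty\subset\HH_{-s}$. For $h\in\HH_\sigma$ we have $\hat h\in H^\sigma(\R^n)$. By Sobolev embedding there is $\delta\in(0,1)$ such that
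\begin{equation}\label{eq:sob}
\norm{\hat h}_{C^{0,\delta}}\leq C\norm h_\sigma\quad(n=4),\qquad
\norm{\hat h}_{C^{1,\delta}}\leq C\norm h_\sigma\quad(n=2).
\end{equation}

\subsection{Splitting the free resolvent}

For $k>0$, $0\leq\theta<\pi$ and $h\in\HH_\sigma$, define a $\PP$-valued function of $p>0$ by
\[
[L_\theta(k)h](p)=\frac{\Gamma(p)h-\frac pk\Gamma(k)h}{p^2-\e^{i\theta}k^2},\qquad L(k):=L_0(k).
\]
For $\theta>0$ we then have
\begin{equation}\label{eq:split}
[FR_0(\e^{i\theta}k^2)h](p)=[L_\theta(k)h](p)+\frac{p}{p^2-\e^{i\theta}k^2}\,\frac{\Gamma(k)h}{k}.
\end{equation}
The second term will produce $\vp(D_n)(S-\Id)$, and the first will produce $K$. We treat them in that order.

\begin{lemma}\label{lem:mellin}
For $0<\theta<\pi$ let $\vp_\theta(x)=\e^{-i\theta/4-\theta x/2}\vp(x)$. For $f\in C_c(\R^+,\PP)$,
\[
\frac1{\pi i}\int_0^\infty\frac{p\,f(k)}{p^2-\e^{i\theta}k^2}\dd k=[F\vp_\theta(D_n)F^*f](p).
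\]
Moreover $\vp_\theta(D_n)\to\vp(D_n)$ strongly as $\theta\to0$.
\end{lemma}

\begin{proof}
Substitute $k=\e^{-t}p$ and use \eqref{eq:dil}. The left side becomes the average of $F\e^{itD_n}F^*f$ against the integrable function $(\pi i)^{-1}\e^{-t/2}(1-\e^{i\theta-2t})^{-1}$. It therefore defines a function of $D_n$. With $u=\e^{-2t}$ and $\alpha=\frac14-\frac{ix}2$, the value of that function at $x$ is the Euler integral
\[
\frac1{2\pi i}\int_0^\infty\frac{u^{\alpha-1}}{1+\e^{i(\theta-\pi)}u}\dd u
=\frac{\e^{i(\pi-\theta)\alpha}}{2i\sin(\pi\alpha)}
=\frac{\e^{-i\theta\alpha}}{1+i\e^{-\pi x}} .
\]
This is $\vp_\theta(x)$, because $\vp(x)=(1+i\e^{-\pi x})^{-1}$. Since $|\vp(x)|\leq\min(1,\e^{\pi x})$, we have $|\vp_\theta|\leq1$, and $\vp_\theta\to\vp$ pointwise.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $h\in\HH_\sigma$. For $k\geq1$ we have $\norm{L(k)h}\leq Ck^{-1}\norm h_\sigma$. For $0<k\leq1$,
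\[
\norm{L(k)h}^2\leq C\norm h_\sigma^2+C\cdot
\begin{cases}
0,& n=3\text{ or }n\geq5,\\
|\ln k|\,|\hat h(0)|^2,& n=4,\\
k^{-2}|\hat h(0)|^2+|\ln k|\,|\nabla\hat h(0)|^2,& n=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $m(p)=p^{-1}\Gamma(p)h=p^{\frac{n-3}2}\hat h(p\,\cdot)$. This function is locally absolutely continuous because $\hat h\in H^1$. With $q=(1-t)k+tp$,
\[
[L(k)h](p)=\frac p{p+k}\,\frac{m(p)-m(k)}{p-k}=\frac p{p+k}\int_0^1m'(q)\dd t .
\]
Put $w_k(p)=\min(1,p/k)$. As $q\geq\min(p,k)$ and $q\geq(1-t)k$, both $\frac p{p+k}$ and $1-t$ are at most $w_k(q)$. Hence $\frac p{p+k}\leq(1-t)^{-1/2}w_k(q)^{3/2}$. Minkowski's inequality and the change of variable $p\mapsto q$ give
\[
\norm{L(k)h}\leq\norm{w_k^{3/2}m'}\int_0^1\frac{\mathrm dt}{\sqrt{t(1-t)}}=\pi\norm{w_k^{3/2}m'}.
\]
Computing $m'$, we obtain
\begin{equation}\label{eq:Y}
\norm{L(k)h}\leq\pi\norm{w_k(|\xi|)^{3/2}\,Y}_{L^2(\R^n)},\qquad
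Y(\xi)=\frac{|\nabla\hat h(\xi)|}{|\xi|}+\frac{|n-3|}2\,\frac{|\hat h(\xi)|}{|\xi|^2}.
\end{equation}

Note that $w_k(p)^{3/2}\leq\min(1,k^{-1})\max(1,p)$. So the region $|\xi|\geq1$ contributes at most $C\min(1,k^{-1})\norm h_1$ to \eqref{eq:Y}. On the unit ball we claim that $Y\leq Y_0+Y_1$, where $\norm{Y_0}_{L^2}\leq C\norm h_\sigma$ and
\[
Y_1(\xi)=
\begin{cases}
0,& n=3\text{ or }n\geq5,\\
|\hat h(0)|\,|\xi|^{-2},& n=4,\\
|\hat h(0)|\,|\xi|^{-2}+2|\nabla\hat h(0)|\,|\xi|^{-1},& n=2.
\end{cases}
\]
For $n\geq3$, Hardy's inequality $\norm{|\xi|^{-1}u}\leq C\norm{\nabla u}$, applied to $u=\partial_j\hat h$, bounds the first term of $Y$. The second term vanishes for $n=3$. For $n\geq5$ it is bounded by Rellich's inequality $\norm{|\xi|^{-2}u}\leq C\norm{\Delta u}$. For $n=4$, subtracting $\hat h(0)$ from $\hat h$ leaves a second term of size $C\norm h_\sigma|\xi|^{\delta-2}$, by \eqref{eq:sob}. For $n=2$, subtracting the first order Taylor polynomial leaves $C\norm h_\sigma|\xi|^{\delta-1}$ from both terms. These remainders are square integrable on the ball, which proves the claim.

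The contribution of $Y_0$ to \eqref{eq:Y} is at most $C\min(1,k^{-1})\norm h_\sigma$. That of $Y_1$ is read off in polar coordinates from
\[
\int_0^1w_k(p)^3\frac{\mathrm dp}p\leq1+|\ln k|,\qquad
\int_0^1w_k(p)^3\frac{\mathrm dp}{p^3}\leq2k^{-2}\qquad(k\leq1).
\]
For $k\geq1$ both integrals are at most $k^{-3}$, and the coefficients of $Y_1$ are bounded by \eqref{eq:sob}.
\end{proof}

\subsection{Low energies in the mean}

The next lemma is all that we need at low energy when $n=3$ or $n\geq5$. It restates a familiar Hilbert--Schmidt property of spectral projections (compare \cite{Sim}).

\begin{lemma}\label{lem:HS}
We have $\int_0^1\norm{\Psi(k)}_{\B(\PP,\HH_{-s})}^2\dd k<\infty$.
\end{lemma}

\begin{proof}
Trotter's formula gives $|\e^{-H}h|\leq\e^{\norm V_{L^\infty}}\e^{-H_0}|h|$. So $\e^{-H}$, and hence $E((0,1])$, is bounded from $L^2$ to $L^\infty$. For an orthonormal basis $(e_j)$ of $\HH$ it follows that $\sum_j|E((0,1])e_j|^2\leq C$ almost everywhere. Since $s>\frac n2$, the operator $\langle x\rangle^{-s}E((0,1])$ is Hilbert--Schmidt, and so is its adjoint. By \eqref{eq:mass},
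\[
\int_0^1\norm{\Psi(k)}^2\dd k\leq\sum_j\int_0^1\norm{\Psi(k)^*\langle x\rangle^{-s}e_j}^2\dd k
=\sum_j\norm{E((0,1])\langle x\rangle^{-s}e_j}^2<\infty.\qedhere
\]
\end{proof}

\subsection{Dimensions 2 and 4}

We now control the moments appearing in Lemma \ref{lem:hardy}. Here $V$ and $x_jV$ are regarded as vectors. Since $\sigma>2$, we have $V\in\HH_s$ for $n=2,4$, and $x_jV\in\HH_s$ for $n=2$.

\begin{lemma}\label{lem:plane}
If $n=2$ then $\int_0^\infty k^{-2}\norm{\Psi(k)^*V}^2\dd k<\infty$.
\end{lemma}

\begin{proof}
The number of negative eigenvalues of $H$ is at most
\[
1+C\iint|V(x)||V(y)|\big(1+\ln^2|x-y|\big)\dd x\dd y<\infty
\]
by \cite{Sto}. So some interval $(-\gamma,0)$ contains no spectrum. Take $\zeta\in C_c^\infty(\R^2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$, and let $\zeta_R(x)=\zeta(x/R)$. In two dimensions $\norm{\nabla\zeta_R}=\norm{\nabla\zeta}$ and $\norm{\Delta\zeta_R}=R^{-1}\norm{\Delta\zeta}$. Thus $\langle\zeta_R,H\zeta_R\rangle$ is bounded, and $H\zeta_R\to V$ in $\HH$ as $R\to\infty$. For $\varepsilon>0$ the spectral theorem gives
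\[
\norm{H^{-1/2}E((\varepsilon,\infty))H\zeta_R}^2
=\langle\zeta_R,HE((\varepsilon,\infty))\zeta_R\rangle
\leq\langle\zeta_R,H\zeta_R\rangle+\gamma^{-1}\norm{H\zeta_R}^2\leq C,
\]
uniformly in $R\geq1$ and $\varepsilon$. Let $R\to\infty$, then $\varepsilon\to0$, and apply \eqref{eq:mass}.
\end{proof}

The hypothesis on resonances is used only in the following lemma.

\begin{lemma}\label{lem:critical}
Let $n=2$ and $\ell(x)=x_j$, or let $n=4$ and $\ell(x)=1$. Under the hypotheses of Theorem \ref{thm:main},
\[
\int_0^1|\ln k|\,\norm{\Psi(k)^*(\ell V)}^2\dd k<\infty .
\]
\end{lemma}

\begin{proof}
For $h\in\HH_\sigma$ put $\eta(h)=\hat h(0)$ if $n=2$ and $\eta(h)=0$ if $n=4$. Define a Green operator by
\[
\widehat{Gh}(\xi)=|\xi|^{-2}\big(\hat h(\xi)-\eta(h)\chi_{\{|\xi|<1\}}\big).
\]
By \eqref{eq:sob},
\begin{equation}\label{eq:Glow}
\int_{|\xi|<\kappa}|\widehat{Gh}(\xi)|\dd\xi\leq C\kappa\norm h_\sigma,\qquad 0<\kappa\leq1 .
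\end{equation}
Splitting at $|\xi|=1$ shows that $G$ maps $\HH_\sigma$ boundedly into $C_b^1+H^2$. As $s>\frac n2$, it is compact from $\HH_\sigma$ to $\HH_{-s}$. Consequently
\[
T:\HH_{-s}\to\HH_{-s}\oplus\C,\qquad Tg=\big(g+GVg,\ \eta(Vg)\big),
\]
is a compact perturbation of an isometry, and so has closed range.

Suppose that $T\psi=0$. Then $\hat\psi=-|\xi|^{-2}\widehat{V\psi}$, so $H\psi=0$. Near $\xi=0$ we have $\hat\psi=O(|\xi|^{-n/2})$, and therefore $\hat\psi\in L^r$ for $1<r<2$. By the Hausdorff--Young inequality, $\psi\in L^q$ for $2<q<\infty$. If $n=2$, then also $\hat\psi\in L^1$, so $\psi$ is bounded. If $n=4$, then $\nabla\psi\in L^2$, and $\psi\in\HH_{-t}$ for all $t>0$ by H\"older's inequality. In either case the absence of the resonances of Definition \ref{defn:res} forces $\psi\in L^2$. Square integrability of $|\xi|^{-2}\widehat{V\psi}$ near $0$ now implies $\nabla\widehat{V\psi}(0)=0$ if $n=2$, and $\widehat{V\psi}(0)=0$ if $n=4$. That is, $\langle\ell V,\psi\rangle=0$.

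The bounded functional $\langle\ell V,\cdot\rangle$ thus vanishes on $\ker T$. Since $T$ has closed range,
\begin{equation}\label{eq:fred}
|\langle\ell V,g\rangle|\leq C\big(\norm{g+GVg}_{-s}+|\eta(Vg)|\big),\qquad g\in\HH_{-s}.
\end{equation}

We apply this to a unit vector $g\in E((0,\kappa^3])\HH$, where $0<\kappa\leq1$. We have $\norm{Hg}\leq\kappa^3$ and $\norm{Vg}_\sigma\leq C$. Also $|\eta(Vg)|\leq C\kappa^{3/2}$, because for $n=2$ Lemma \ref{lem:plane} and \eqref{eq:mass} give $\norm{E((0,\kappa^3])V}\leq C\kappa^{3/2}$. On $|\xi|<\kappa$, the Fourier transform of $g+GVg$ has $L^1$ norm at most $C\kappa$, by Cauchy--Schwarz and \eqref{eq:Glow}. On $|\xi|\geq\kappa$ it equals
\[
|\xi|^{-2}\widehat{Hg}(\xi)-\eta(Vg)|\xi|^{-2}\chi_{\{|\xi|<1\}} .
\]
On that region the first term has $L^2$ norm at most $\kappa$, and the second has $L^1$ norm at most $C\kappa^{3/2}|\ln\kappa|\leq C\kappa$. As $L^2$ and $L^\infty$ embed in $\HH_{-s}$, the right side of \eqref{eq:fred} is at most $C\kappa$.

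Taking the supremum over $g$ gives $\norm{E((0,\kappa^3])\ell V}\leq C\kappa$. By Fubini's theorem and \eqref{eq:mass}, the integral in the statement equals
\[
\int_0^1\norm{E((0,r^2])\ell V}^2\,\frac{\mathrm dr}r\leq C\int_0^1r^{1/3}\dd r<\infty.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in C_c(\R^+,\PP)$ and $h(k)=V\Psi(k)f(k)$, so that $h\in C_c(\R^+,\HH_\sigma)$. By \eqref{eq:S},
\[
k^{-1}\Gamma(k)h(k)=-(\pi i)^{-1}(S(k)-\Id)f(k).
\]
Integrating \eqref{eq:split} over $k$ and using Lemma \ref{lem:mellin}, we find for $0<\theta<\pi$ that
\[
\int_0^\infty R_0(\e^{i\theta}k^2)h(k)\dd k=F^*\int_0^\infty L_\theta(k)h(k)\dd k-\vp_\theta(D_n)(S-\Id)F^*f .
\]
Let $\theta\to0$. The left side converges in $\HH_{-s}$ to $(\Id-W_-)F^*f$, by Theorem \ref{thm:standard} and \eqref{eq:LS}. On the right, $|p^2-\e^{i\theta}k^2|\geq|p^2-k^2|$, so Lemma \ref{lem:hardy} allows dominated convergence, first in $p$ and then in $k$. We obtain
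\begin{equation}\label{eq:K}
FKF^*f=-\int_0^\infty A(k)f(k)\dd k,\qquad A(k)=L(k)V\Psi(k):\PP\to L^2(\R^+,\PP).
\end{equation}
Each $A(k)$ is compact, because $\Psi(k)$ is. We claim that
\begin{equation}\label{eq:square}
\int_0^\infty\norm{A(k)}^2\dd k<\infty .
\end{equation}

For $k\geq1$, Lemma \ref{lem:hardy} gives $\norm{A(k)}\leq Ck^{-1}$. For $k\leq1$, apply the same lemma to $V\Psi(k)a$ with $a\in\PP$. When $n=2$ or $4$, the relevant moments are $\int\ell\,V\Psi(k)a\dd x=\langle\Psi(k)^*(\ell V),a\rangle$. Hence
\[
\norm{A(k)}^2\leq C\norm{\Psi(k)}^2+C\cdot
\begin{cases}
0,& n=3\text{ or }n\geq5,\\
|\ln k|\,\norm{\Psi(k)^*V}^2,& n=4,\\
k^{-2}\norm{\Psi(k)^*V}^2+|\ln k|\sum_j\norm{\Psi(k)^*(x_jV)}^2,& n=2.
\end{cases}
\]
Every term is integrable on $(0,1)$ by Lemmas \ref{lem:HS}, \ref{lem:plane} and \ref{lem:critical}. This proves \eqref{eq:square}.

Finally, let $g_j\to0$ weakly in $\HH$. For each $k$, compactness gives $\norm{A(k)^*Fg_j}\to0$. By \eqref{eq:K}, \eqref{eq:square} and dominated convergence,
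\[
\norm{K^*g_j}^2=\int_0^\infty\norm{A(k)^*Fg_j}^2\dd k\to0 .
\]
So $K^*$ is compact, and therefore so is $K$.
\end{proof}

\section{The index pairing}\label{sec:pairing}

We identify $\HH$ with $L^2(\R^+)\otimes\PP$ through $F$. By \eqref{eq:dil}, $D_n$ becomes $-D_+\otimes\Id$, where $[\e^{itD_+}f](k)=\e^{t/2}f(\e^tk)$. Let $P=\chi_{[0,\infty)}(D_+)\otimes\Id$. Using the energy in place of $k$ rescales $D_+$ by a positive constant and does not change $P$.

The function $S(k)-\Id$ is continuous, compact valued and $O(k^{-1})$ at infinity, by Theorem \ref{thm:standard}. As in \cite[Theorem 4.7]{AR}, we assume that $S(0)=\Id$, meaning that $S(k)\to\Id$ in norm as $k\to0$. See \cite[Section 2.3]{AR} for the potentials with this property. Then $S-\Id\in C_0(\R^+,\K(\PP))$, so $S$ defines a class $[S]$ in the odd $K$-theory of this algebra. Its pairing with the $K$-homology class $[D_+]$ is
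\[
\langle[S],[D_+]\rangle=\Index(PSP+\Id-P),
\]
see \cite[Section 8.7]{HR} and \cite[Section 4]{AR}. We need only the following standard fact.

\begin{lemma}\label{lem:cpt}
Let $a\in C_0(\R^+,\K(\PP))$, and let $u$ be a bounded Borel function on $\R$ which vanishes at $\pm\infty$. Then $u(D_n)a$ and $[P,a]$ are compact.
\end{lemma}

\begin{proof}
In the variable $y=\ln k$, the operator $D_+$ is $-i\,\mathrm d/\mathrm dy$. By linearity and norm approximation, we may assume that $u$ has compact support and that $a$ is the product of a function $b\in C_c^\infty(\R)$ with a rank one operator on $\PP$. On $L^2(\R)$ the two operators then have kernels proportional to $\hat u(y-y')b(y')$ and $(b(y)-b(y'))/(y-y')$. Both are square integrable.
\end{proof}

\begin{thm}\label{thm:pairing}
Let $V$ satisfy \eqref{eq:decay} with $\rho>1$. Suppose that $W_-$ has the form \eqref{eq:form}, as it does under the hypotheses of Theorem \ref{thm:main}, and that $S(0)=\Id$. Then the number $N$ of eigenvalues of $H$, counted with multiplicity, is finite and
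\[
\langle[S],[D_+]\rangle=-\Index(W_-)=N .
\]
\end{thm}

\begin{proof}
Write $\equiv$ for equality modulo compact operators. The function $\vp-\chi_{(0,\infty)}$ vanishes at $\pm\infty$, and $\chi_{(0,\infty)}(D_n)=\Id-P$. Lemma \ref{lem:cpt} with $a=S-\Id$ therefore gives $PS\equiv SP$ and
\[
W_-\equiv P+(\Id-P)S,\qquad PSP+\Id-P\equiv PS+\Id-P .
\]
Modulo compact operators, the two right hand sides are unitary and their product is $S$. So both operators are Fredholm, and their indices add up to $\Index(S)=0$. Finally, $W_-$ is an isometry whose cokernel is spanned by the eigenfunctions of $H$, so $\Index(W_-)=-N$.
\end{proof}

\end{document}
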